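\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathfrak d}

\title{Steady water waves beneath a wind with active critical layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct small periodic traveling waves on an air--water interface beneath a general smooth wind $U(y)$, with or without a lid. The wind may have any finite number of nondegenerate critical layers, and $U''$ need not vanish on them. The trapped air has constant vorticity, and every open streamline keeps exactly the circulation that it had in the wind. These waves bifurcate precisely at the roots of the Rayleigh dispersion relation taken in the principal value sense. We also ask which laminar flows are limits of steady waves of any kind. If the wind attains the wave speed, waves of every wavelength accumulate at it in $C^{1,\alpha}$ for all $\alpha<1$. In $C^2$ none do, if $U''\ne0$ on the highest critical layer.
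\end{abstract}

\noindent\textbf{Key words.} wind waves, critical layers, cat's eyes, bifurcation theory

\section{Introduction}

When the wind aloft outruns a water wave, there is a height at which the two move together. In the theory of Miles \cite{Miles}, made rigorous in \cite{BSWZ}, the curvature of the wind profile at that height feeds the wave. If a wave produced in this way settles into a permanent form, one expects a steady solution of the two-fluid Euler equations that still has such a layer.

Walsh, B\"uhler and Shatah \cite{WBS} constructed small steady waves under a wind in two settings. One is a lidded atmosphere in which the air is everywhere slower than the wave. The other is an unbounded atmosphere of constant vorticity. They also argued from the balance of momentum that a steady theory must exclude critical layers at which the profile is curved. Here we remove all three restrictions, and we find the topology in which the last one is a true obstruction. This section sets up the problem and describes the results informally. Precise statements open \S\S\ref{sec:main}--\ref{sec:all}.

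\subsection{Eulerian formulation}

We work in the frame that moves with the wave, at speed $c$. Let $L=2\pi/k$ be the period and $\T=\R/L\mathbb Z$. Write $\mean{\cdot}$ for the mean in $x$, and $\PP h=h-\mean h$. Water of density $\rho_w$ fills $-d<y<\eta(x)$, and air of density $\rho_a\in(0,\rho_w)$ fills $\eta(x)<y<\ell$. Here $0<\ell\le\infty$, $\eta\in C^1(\T)$ and $\mean\eta=0$. We put $G=g(\rho_w-\rho_a)$.

A \emph{steady wave} has a relative velocity $\mathbf v=(\psi_y,-\psi_x)$ that is continuous in the closure of each fluid, locally $W^{1,2}$ in each, irrotational in the water, and tangent to the bed, the interface and the lid. It satisfies
\begin{equation}\label{euler}
\rho\,(\mathbf v\cdot\nabla)\mathbf v+\nabla(P+\rho gy)=0
\end{equation}
almost everywhere, with a pressure $P$ that is continuous across the interface. We call $\omega=\Delta\psi$ the vorticity.

A \emph{wind} is a smooth function $U$ on $[0,\ell]$, extended smoothly to $y<0$. If $\ell=\infty$, we assume that $U'$ is bounded and that $U^{(j)}\to0$ at infinity for $j\geq2$, and we only consider speeds with $\liminf_{y\to\infty}|U-c|>0$. Uniform, linear and logarithmic profiles are all allowed. Set
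\[
u=U-c,\qquad \Psi(y)=\int_0^yu,\qquad V=U''/u .
\]
The \emph{laminar flow} with parameters $(c,\lambda)$ has $\eta=0$, $\mathbf v=(u,0)$ in the air and $\mathbf v=(-\lambda,0)$ in the water. Still water corresponds to $\lambda=c$. A wave is \emph{non-laminar} if it depends on $x$.

\subsection{Critical layers and the dispersion relation}

The speed $c$ is \emph{regular} if $u$ has only simple zeros and does not vanish at $y=0$ or on the lid. The zeros $y_1<\dots<y_N$, $N\ge0$, are the \emph{critical heights}. The layer at $y_j$ is \emph{active} if $U''(y_j)\ne0$.

For $\kappa>0$, let $\varphi_\kappa\not\equiv0$ be a continuous solution of
\begin{equation}\label{ray}
\varphi''=(\kappa^2+V)\varphi\quad(y\neq y_j),\qquad
\lim_{h\to0}\big[\varphi'(y_j+h)-\varphi'(y_j-h)\big]=0,\qquad \varphi(\ell)=0 .
\end{equation}
When $\ell=\infty$, the last condition means decay. The solution is unique up to a factor (Lemma \ref{lem:ray}). The middle condition says that $V$ is read as a principal value. It omits the imaginary jump that produces the drag in Miles's theory. Define
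\begin{equation}\label{disp}
D(\kappa;c,\lambda)=\rho_w\lambda^2\kappa\coth(\kappa d)-G+\rho_a\Big(u(0)u'(0)-u(0)^2\frac{\varphi_\kappa'(0)}{\varphi_\kappa(0)}\Big),
\end{equation}
with $D=\infty$ if $\varphi_\kappa(0)=0$. For a uniform wind, $D=0$ is the Kelvin--Helmholtz relation.

\subsection{Circulation}

Steady flows have a free function, the vorticity on each streamline. We fix it by Kelvin's theorem. A material curve that starts as the line $y=s$ always has mean height $s$, vorticity $U'(s)$, and circulation $LU(s)$ in the frame at rest. We require the same of every open streamline. Near a critical height, some air is trapped in a cat's eye. To it we assign the average of the vorticities that the open streamlines leave out. The resulting solutions are called \emph{$U$-waves} (Definition \ref{def:U}). Their vorticity is determined by the wind, with no adjustable function or parameter.

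\subsection{Informal statement of results}

\begin{enumerate}
\item[(i)] Let $c$ be regular and $\lambda>0$. Then $L$-periodic $U$-waves bifurcate from the laminar flow if and only if $D(nk;c,\lambda)=0$ for some $n\ge1$. They form a continuum, along which the eyes have thickness of order $\eps^{1/2}$ at amplitude $\eps$. One may also keep the water still and vary $c$, at a nonresonant root where $D$ changes sign. See Theorem \ref{thm:main} and Corollary \ref{cor:iff}.

\item[(ii)] Suppose that the air velocity of a steady wave is $C^2$ and has nondegenerate critical layers, the highest of which is active. Then the wave is laminar, whatever its amplitude. See Theorem \ref{thm:rigid}.

\item[(iii)] Now let the vorticity be free, and let $\lambda>0$. If $U$ does not attain $c$, then the laminar flow is a limit of steady waves exactly when the dispersion relation holds. If $U$ attains $c$, it is always such a limit in $C^{1,\alpha}$, $\alpha<1$, for every wavelength. For regular $c$, this remains true in $C^2$ if all layers are inactive, and fails if the highest one is active. See Theorem \ref{thm:all}.
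\end{enumerate}

The closest earlier results are Theorems 3.1, 4.1, 5.1 and 6.1 of \cite{WBS}. Waves with critical layers have been constructed in one fluid in \cite{Wahlen,EEW,Varholm,WW}, and in two fluids in \cite{Matioc}. In these papers $\Delta\psi=F(\psi)$ with $F$ Lipschitz in each fluid. Then $U''=F'(\Psi)u$, so the layers are inactive. The recent global theory for two layers in \cite{FMW} excludes horizontal stagnation.

The physical picture behind (i) is old. Benney and Bergeron \cite{BB} and Davis \cite{Davis} found by formal asymptotics that a nonlinear critical layer produces no phase jump; see also \cite{Haberman}. Moore and Saffman \cite{MS} computed such waves in a rigid channel, with uniform vorticity in the eyes as suggested by \cite{Batchelor}. I know of no earlier existence proof for them. Labeling streamlines by area is also classical; see \cite{CS}.

Results (ii) and (iii) have relatives for a single fluid between rigid walls. The idea of modifying a shear flow in a thin layer to create a bifurcation point is due to Lin and Zeng \cite{LZ}; see \cite{ZZ,GLQ} for recent developments. Rigidity without stagnation was proved by Hamel and Nadirashvili \cite{HN}. Drivas and Nualart \cite{DN} proved $C^2$ rigidity in a channel when the shear is curved on its stagnation lines.

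Three questions remain open. We obtain a continuum of small amplitude, and we do not prove that it is a curve, as the branches in \cite{WBS} are. We do not continue it globally. And we do not decide the $C^2$ question in (iii) when $c$ is not regular, or when the highest layer is inactive and a lower one is active.

\section{Formulation}

\subsection{Stream function formulation}

Fix a regular speed $c_*$. Choose $a<\min(1,d,\ell/5)$ so small that the strips
\[
S_j=\T\times[y_j(c_*)-a,\;y_j(c_*)+a]
\]
are disjoint, lie in $4a<y<\ell-a$, and contain no zero of $U'$. We restrict $c$ to an interval about $c_*$ on which it is regular, with $N$ critical heights and $|y_j(c)-y_j(c_*)|\le a/4$. Constants are uniform for such $c$ and for bounded $\lambda$. Put $y_0=0$ and $y_{N+1}=\ell$, and let $s_j$ be the sign of $u$ on $(y_j,y_{j+1})$. For $j\geq1$, $s_j$ is also the sign of $U'$ on $S_j$.

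Let $\chi$ be an even cutoff, equal to $1$ near $0$ and supported in $(-a/4,a/4)$. The map $\Phi(x,y)=(x,y+\chi(y)\eta(x))$ takes $\Sigma=\T\times(0,\ell)$ onto the air. From now on $\psi$ is the stream function of the air, and
\[
w=(\psi-\Psi)\circ\Phi,\qquad f=(\Delta\psi-U')\circ\Phi .
\]
At the top we impose
\begin{equation}\label{top}
w=\mean{w_y}=0\ \text{ on }y=\ell\quad(\ell<\infty),\qquad\qquad w=O(e^{-ky/2})\quad(\ell=\infty).
\end{equation}
We measure $w$ by
\[
|w|_1=\|w\|_{C^{1,3/4}(y\le2a)}+\sup_{s}e^{ks/2}\|w\|_{C^{1/2}(|y-s|\le1)},\qquad
\|w\|_W=|w|_1+\|w\|_{C^{3,1/2}(y\le a/2)},
\]
where all sets are intersected with $\Sigma$. We write $\|\eta\|$ for the $C^{3,1/2}$ norm.

The pair $(\eta,\psi)$ is \emph{admissible} if $\psi$ is constant on the interface, \eqref{top} holds, and
\[
\|\eta\|+|w|_1\le\delta_0,\qquad |f|\le\delta_0e^{-ky/2}.
\]
By elliptic estimates, $\psi\in W^{2,p}_{\rm loc}$ for all $p<\infty$ and $|\nabla w|\le C\delta_0e^{-ky/2}$. We fix $\delta_0$ so small that $s_j\Delta\psi>0$ in $S_j$, and that $\psi_y$ has the sign of $u$ outside the interiors of the strips.

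In the water the stream function is $\lambda\psi^\eta$. Here $\psi^\eta$ is harmonic, constant on the bed and on the interface, and $\mean{\psi^\eta_y(\cdot,-d)}=-1$. Continuity of the pressure will be expressed by
\begin{equation}\label{bern}
\mathcal B:=\PP\Big[\frac{\rho_a}2|\nabla\psi|^2-\frac{\rho_w\lambda^2}2|\nabla\psi^\eta|^2-G\eta\Big]_{y=\eta(x)}=0 .
\end{equation}

\subsection{Eyes, bands and area labels}

For admissible $(\eta,\psi)$, define the separatrix level and the \emph{eye} by
\[
\tau_j=\sup_\Gamma\,\min_\Gamma s_j\psi,\qquad E_j=\{z\in S_j:s_j\psi(z)\le\tau_j\}.
\]
Here $\Gamma$ runs over the paths in $S_j$ that join its two boundary circles. Every curve in $S_j$ that winds around the cylinder meets all such paths. So no streamline in $E_j$ with $s_j\psi<\tau_j$ winds around the cylinder.

For $\delta_0$ small, both boundary circles of $S_j$ lie in $\{s_j\psi>\tau_j\}$. By the definition of $\tau_j$, they lie in different components of this set. There is no third component, because $s_j\psi$ is subharmonic in $S_j$. Hence the complement of the eyes in the air has $N+1$ components $B_0,\dots,B_N$. We number them upward and call them \emph{bands}. The level sets of $\psi$ in the bands are the \emph{open streamlines}. Every level set of $\psi$ has measure zero, since $\Delta\psi\ne0$ in the strips and $\psi_y\neq0$ elsewhere.

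Put $Y_0^+=0$, $Y_j^-=Y_{j-1}^++|B_{j-1}|/L$ and $Y_j^+=Y_j^-+|E_j|/L$. The \emph{label} of $z\in B_j$ is
\[
Y(z)=Y_j^++L^{-1}\big|\{z'\in B_j:s_j\psi(z')<s_j\psi(z)\}\big| .
\]
If the open streamline through $z$ is a graph, then $Y(z)$ is its mean height. Finally, define
\begin{equation}\label{Omega}
\Omega[\psi]=U'(Y)\ \text{ in the bands},\qquad \Omega[\psi]=\text{mean of $U'$ over }[Y_j^-,Y_j^+]\ \text{ in }E_j .
\end{equation}

\begin{definition}\label{def:U}
A \emph{$U$-wave} with parameters $(c,\lambda)$ is an admissible pair that satisfies $\Delta\psi=\Omega[\psi]$ and \eqref{bern}.
\end{definition}

\begin{lemma}[Equivalence]
A $U$-wave is a steady wave. In the frame at rest, its open streamline with label $s$ has circulation $LU(s)$.
\end{lemma}

For a level set that is not a regular curve, circulation is understood through Green's theorem.

\begin{proof}
On each band and each eye, $\Omega[\psi]$ is a bounded continuous function of $\psi$. Also, $\psi$ is constant on $\partial E_j$. We can therefore join the primitives of these functions into a locally Lipschitz function $H$ with $\nabla H=\Delta\psi\,\nabla\psi$. Since $(\mathbf v\cdot\nabla)\mathbf v=\frac12\nabla|\nabla\psi|^2-\Delta\psi\nabla\psi$, equation \eqref{euler} holds in the air with $P=\rho_a(H-\frac12|\nabla\psi|^2-gy)$. As $H$ is constant on the interface, \eqref{bern} lets us match this with the Bernoulli pressure of the water.

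Level sets are null, so $Y$ carries area on each band to $L\,ds$ on an interval. By \eqref{Omega}, the total vorticity between the labels $s$ and $s'$ is then $L(U(s')-U(s))$. Thus the circulation minus $LU(s)$ does not depend on $s$. By \eqref{top}, this difference vanishes on the lid, or in the limit $s\to\infty$.
\end{proof}

Let $I_j$ be the part of the air between the heights $y_j$ and $y_{j+1}$, where $I_0$ begins at the interface. Put $m_j=\max_{y=y_j}s_j\psi$ and $m_j'=\min_{y=y_{j+1}}s_j\psi$, with $m_0=-\infty$ and $m'_N=\infty$.

\begin{lemma}[Labels]\label{lem:label}
We have $\tau_j\le m_j$. If $z\in I_j$ and $m_j<s_j\psi(z)<m_j'$, then $z\in B_j$ and
\begin{equation}\label{label}
Y(z)=y_j+L^{-1}\big|\{z'\in I_j:s_j\psi(z')<s_j\psi(z)\}\big| .
\end{equation}
Moreover, if admissible pairs converge, with $\eta_n\to\eta$ in $C^1$, $w_n\to w$ locally uniformly and $c_n\to c$, and if the limit is admissible, then $\Omega[\psi_n]\circ\Phi_n\to\Omega[\psi]\circ\Phi$ almost everywhere.
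\end{lemma}

\begin{proof}
Every crossing path meets the line $y=y_j$, so $\tau_j\le m_j$. A component of $\{s_j\psi>m_j\}$ in $S_j$ avoids that line, and it reaches $\partial S_j$ by the maximum principle. So it belongs to $B_j$ if it is above the line, and to $B_{j-1}$ if it is below. The same argument applies to $-s_j\psi$ in $S_{j+1}$. Hence the points counted in $Y(z)$ are those below $I_j$, which have area $Ly_j$, together with the set in \eqref{label}.

For the last claim, note that $\tau_j$ is continuous in the uniform norm. A point of $S_j$ with $s_j\psi<\tau_j$ stays in the eye for large $n$. A point with $s_j\psi>\tau_j$ is joined to $\partial S_j$ by a compact path on which this inequality is strict, so it stays in its band. Since level sets are null, the indicator functions of all the sets that define $Y$ and $Y_j^\pm$ converge almost everywhere. Their areas therefore converge.
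\end{proof}

\section{Local bifurcation with critical layers}\label{sec:main}

We allow a path of parameters $t\mapsto(c(t),\lambda(t))$. The choice $(c_*,t)$ varies the speed of the water, as in \cite{WBS}. The choice $(t,t)$ keeps the water still, so that the circulations in both fluids are fixed.

\begin{theorem}[Local bifurcation with critical layers]\label{thm:main}
Let $U$ be a wind, $0<\ell\le\infty$, and let $c_*$ be regular.

\emph{(a)} Let $(c(t),\lambda(t))$ be continuous and equal to $(c_*,\lambda_*)$ at $t_*$. Suppose that $D(k;c(t),\lambda(t))$ vanishes at $t_*$ and has strictly opposite signs on the two sides of $t_*$. Suppose also that $D(nk;c_*,\lambda_*)\ne0$ for all $n\ge2$. Then there are $\eps_0>0$ and a compact connected set
\[
\mathcal C=\{(\eps,t,\eta,w)\}\subset[0,\eps_0]\times\R\times C^3(\T)\times C^1_{\rm loc}(\overline\Sigma)
\]
on which $\eps$ takes every value in $[0,\eps_0]$. Its only point with $\eps=0$ is $(0,t_*,0,0)$. Its other points are even $U$-waves with parameters $(c(t),\lambda(t))$ and minimal period $L$.

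Let $\varphi=\varphi_k/\varphi_k(0)$ at the speed $c(t)$. Uniformly on $\mathcal C$ as $\eps\to0$, we have $t\to t_*$ and
\begin{gather}
\|\eta-\eps\cos kx\|+\|w+\eps u(0)\varphi(y)\cos kx\|_W=O(\eps^{17/16}),\qquad \|f\|_\infty=O(\eps^{1/2}),\label{asym}\\
|E_j|=\frac{8L}\pi\Big|\frac{\eps\,u(0)\varphi(y_j)}{U'(y_j)}\Big|^{1/2}+o(\eps^{1/2}).\label{area}
\end{gather}
Also, $\psi_y$ vanishes only within $O(\eps^{5/6})$ of the critical heights, and $\varphi(y_N)\neq0$ if $N\ge1$.

\emph{(b)} Conversely, suppose that there are non-laminar $U$-waves with $(c_n,\lambda_n)\to(c_*,\lambda_*)$ and $\|\eta_n\|+|w_n|_1\to0$. Then $D(nk;c_*,\lambda_*)=0$ for some $n\ge1$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $c$ be regular and $\lambda>0$. The laminar flow is a limit of non-laminar $L$-periodic $U$-waves, in the sense of \emph{(b)}, if and only if $D(nk;c,\lambda)=0$ for some $n\ge1$.
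\end{corollary}

\begin{remark}
If $\varphi_k(0)\ne0$, then $D(k;c,\cdot)$ has a positive root exactly when
\[
\rho_a\big(u(0)u'(0)-u(0)^2\varphi_k'(0)/\varphi_k(0)\big)<G .
\]
This holds whenever $\rho_a/\rho_w$ is small, whatever the values of $U''(y_j)$. It plays the role of the local bifurcation conditions in \cite{WBS}.
\end{remark}

The operator $\Omega$ jumps across the separatrices, so we do not use the implicit function theorem. We show instead that $\Omega$ is differentiable at the laminar flow in a negative norm, and then apply a fixed point theorem.

\subsection{Linearized problem}

\begin{lemma}[Rayleigh equation]\label{lem:ray}
The solutions of \eqref{ray} form a one-dimensional space and lie in $W^{1,4}_{\rm loc}$. If $\ell=\infty$, they decay faster than $e^{-\kappa'y}$ for every $\kappa'<\kappa$. If $N\ge1$, then $\varphi_\kappa(y_N)\ne0$.
\end{lemma}

\begin{proof}
Let $Q$ be a principal value primitive of $V$. Near $y_j$ it is a multiple of $\log|y-y_j|$ plus a continuous function. As in \cite{SS}, put $\phi=\varphi'-Q\varphi$. The first two conditions in \eqref{ray} say that $(\varphi,\phi)$ is a continuous solution of
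\[
\varphi'=Q\varphi+\phi,\qquad \phi'=(\kappa^2-Q^2)\varphi-Q\phi .
\]
The coefficients are locally integrable, so the initial value problem is uniquely solvable. If $\ell=\infty$, then $V\to0$. There is then one decaying solution up to a factor, with the stated rate, and all others grow.

Suppose that $\varphi(y_N)=0$, and let $y^*\le\ell$ be the next zero. We may assume $u,\varphi>0$ between them. Then $(u\varphi'-u'\varphi)'=\kappa^2u\varphi>0$. But $u\varphi'-u'\varphi$ tends to $0$ at $y_N$ and is nonpositive at $y^*$, a contradiction.
\end{proof}

Let $Z$ be the Banach space of distributions $f=f_0+\partial_yf_1$ on $\Sigma$, with $f_1$ supported in the strips, normed by
\[
\|f\|_Z=\inf\big\{\|e^{ky/2}f_0\|_\infty+\|f_0\|_{C^{1,1/2}(y\le a)}+\|f_1\|_{L^4}\big\}.
\]
Suppose that $h$ is supported in $S_j$. Let $\mathsf H$ be its primitive in $y$ from the lower edge, taken as a principal value if necessary, and let $\mathsf H^+(x)$ be the value on the upper edge. If $b(y)$ rises smoothly from $0$ to $1$ across $S_j$, then $h=\partial_y(\mathsf H-b\mathsf H^+)+b'\mathsf H^+$. Hence
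\begin{equation}\label{prim}
\|h\|_Z\le C\big(\|\mathsf H\|_{L^4(S_j)}+\|\mathsf H^+\|_\infty\big).
\end{equation}

\begin{lemma}[Poisson problem]\label{lem:poisson}
For $f\in Z$ and $h\in C^{3,1/2}(\T)$, there is a unique $w=\mathcal S(f,h)\in W$ such that $\Delta w=f$, $w-h$ is constant on $y=0$, and \eqref{top} holds. The operator $\mathcal S$ is bounded.

If $\|\eta\|+\|f\|_Z$ is small, then there is a unique $w=\mathcal W(\eta,f)\in W$ satisfying \eqref{top} such that $\psi=\Psi+w\circ\Phi^{-1}$ is constant on the interface and $(\Delta\psi-U')\circ\Phi=f$. Moreover,
\[
\|\mathcal W(\eta,f)-\mathcal S(f,-u(0)\eta)\|_W\le C(\|\eta\|+\|f\|_Z)^2 .
\]
\end{lemma}

\begin{proof}
The mean is $\mean w(y)=\int_y^\ell(s-y)\mean f(s)\,ds$. The remainder $\PP w$ solves a Dirichlet problem. On functions of mean zero, its Green's function decays like $e^{-k|y-y'|}$ away from the diagonal, so the weight is preserved. The local norms follow from the $W^{1,4}$, $W^{2,p}$ and Schauder estimates \cite{GT}, since $W^{1,4}\subset C^{1/2}$.

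Let $\Delta_\eta$ be the pullback of $\Delta$ by $\Phi$. The second problem reads $w=\mathcal S(f+(\Delta-\Delta_\eta)w,\,-\Psi(\eta))$. The coefficients of $\Delta-\Delta_\eta$ are supported in $y\le a/4$ and are $O(\|\eta\|)$ in $C^{1,1/2}$. A Neumann series finishes the proof.
\end{proof}

For $0<\varrho\le1$, put $V^\varrho=V\prod_j\big(1-\chi((y-y_j)/\varrho)\big)$. Near $y_j$, $V$ is a multiple of $1/(y-y_j)$ plus a bounded function, and $\chi$ is even. So the primitive of $(V-V^\varrho)w$ is at most $C|w|_1(1+|\log(|y-y_j|/\varrho)|)$ where $|y-y_j|\le\varrho$, and at most $C|w|_1\varrho^{1/2}$ above that. By \eqref{prim},
\begin{equation}\label{Vcut}
\|(V-V^\varrho)w\|_Z\le C\varrho^{1/4}|w|_1 .
\end{equation}
Multiplication by $V^\varrho$ is compact from $W$ to $Z$, by the Arzel\`a--Ascoli theorem and the decay of $V$. It is also continuous in $c$. By \eqref{Vcut}, the principal value operator $V:W\to Z$ has the same two properties. It is bounded for the norm $|\cdot|_1$ as well.

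Let $X=C_0^{3,1/2}(\T)\times Z$ and $X'=Z\times C_0^{2,1/2}(\T)$, where the subscript means zero mean. Let $\mathsf T$ be the Fourier multiplier $\kappa\coth(\kappa d)$. For $\Theta=(\eta,f)$ put $w^0=\mathcal S(f,-u(0)\eta)$, and define $\mathcal L:X\to X'$ by
\[
\mathcal L\Theta=\Big(f-V\PP w^0,\ \ \PP\big[\rho_w\lambda^2\mathsf T\eta-G\eta+\rho_au(0)\big(u'(0)\eta+w^0_y|_{y=0}\big)\big]\Big).
\]

\begin{lemma}[Null space and range]\label{lem:lin}
The operator $\mathcal L$ is Fredholm of index $0$, on $X$ and on its even part. It depends continuously on $(c,\lambda)$. Its null space has no component of mode $0$, and it has a component of mode $n\ge1$ exactly when $D(nk;c,\lambda)=0$.
\end{lemma}

\begin{proof}
Up to compact terms, $\mathcal L$ is triangular. Its diagonal entries are the identity on $Z$ and $(\rho_w\lambda^2+\rho_au(0)^2)|\partial_x|$. The second is an isomorphism from $C_0^{3,1/2}$ to $C_0^{2,1/2}$, because $u(0)\ne0$.

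In the null space $f=V\PP w^0$, so $\mean f=0$. The $n$th Fourier coefficient of $w^0$ solves \eqref{ray} with $\kappa=nk$, so it equals $A\varphi_{nk}$. The remaining conditions are
\[
A\varphi_{nk}(0)=-u(0)\hat\eta_n,\qquad
\big(\rho_w\lambda^2nk\coth(nkd)-G+\rho_au(0)u'(0)\big)\hat\eta_n+\rho_au(0)A\varphi_{nk}'(0)=0 .
\]
If $\varphi_{nk}(0)=0$, they force $\hat\eta_n=A=0$. Otherwise they have a nonzero solution exactly when $D(nk)=0$.
\end{proof}

\subsection{The critical layer}

The next lemma is the main step. It shows that the vorticity responds to a displacement of the streamlines through the principal value of $V$, with no concentrated term at the critical heights. No information on the stagnation points is needed.

\begin{lemma}[Expansion of the vorticity]\label{lem:key}
Let $(\eta,\psi)$ be admissible, with $\|\eta\|+|w|_1\le\delta$ and $\delta$ small. Put $\mathcal N=(\Omega[\psi]-U')\circ\Phi$. Then
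\begin{gather}
|\mathcal N|\le C\delta^{1/2}e^{-ky/2},\qquad \|\mathcal N-V\PP w\|_Z\le C\delta^{17/16},\label{key}\\
|E_j|=2L\Big\langle\Big(\frac{2\,(\max_x s_jw(\cdot,y_j)-s_jw(\cdot,y_j))}{|U'(y_j)|}\Big)^{1/2}\Big\rangle+O(\delta^{49/80}).\label{keyarea}
\end{gather}
\end{lemma}

\begin{proof}
Write $\mathcal R=\mathcal N-V\PP w$ and $\delta_y=\delta e^{-ky/2}$. Let $\dd$ be the smaller of $1$ and the distance from $y$ to the critical heights. Then $\dd\le C|u|$.

\emph{Step 1: away from the layers and the interface.} Let $z=(x,y)\in I_j$, with $y\ge a$ and $\dd\ge C_0\delta^{1/2}$ for a large $C_0$. Then \eqref{label} applies. Every vertical line meets the level set through $z$ inside $I_j$. Any such point $(x',y')$ satisfies
\[
\Psi(y')-\Psi(y)=w(x,y)-w(x',y').
\]
This gives $|y'-y|\le C\delta/\dd$, and then $|y'-y|\le C\delta_y/\dd$. Taylor's formula and the $C^{1/2}$ bound on $w$ now yield
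\[
y'-y=\frac{w(x,y)-w(x',y)}{u(y)}+O(R),\qquad R=\frac{\delta_y^2}{\dd^3}+\Big(\frac{\delta_y}{\dd}\Big)^{3/2}.
\]
On each vertical line, the set in \eqref{label} contains everything below the lowest of these points and nothing above the highest. Averaging in $x'$, we get $Y-y=\PP w/u+O(R)$. Hence
\begin{equation}\label{outer}
|Y-y|+|\mathcal N|\le C\delta_y/\dd,\qquad |\mathcal R|\le CR .
\end{equation}

If $\dd\le C_0\delta^{1/2}$ near $y_j$, then $\psi=\Psi(y_j)+O(\delta)$. So the label of such a point, and the numbers $Y_j^\pm$, lie between the labels of points at the heights $y_j\pm C_1\delta^{1/2}$, for $C_1$ large. By \eqref{outer} they all equal $y_j+O(\delta^{1/2})$. Thus
\begin{equation}\label{strip}
|\mathcal N|\le C\delta/(\dd+\delta^{1/2})\quad\text{in }S_j .
\end{equation}

\emph{Step 2: near the interface.} For $y\le2a$, write $\psi\circ\Phi=\Psi+\tilde w$. Then $\tilde w=w+u\chi\eta+O(\delta^2)$, and $\tilde w=O(\delta)$ in $C^{1,3/4}$. The level curve through a point $(x,y)$ with $y\le a$ is a graph $y'=y'(x';x,y)$, and Step 1 applies to it with $\tilde w$ in place of $w$. Since $\mean\eta=0$, its physical mean height is
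\[
Y\circ\Phi=\mean{y'+\chi(y')\eta(x')}=\mean{y'}+O(\delta^2)=y+\chi\eta+\PP w/u+O(\delta^{3/2}).
\]
Hence $|\mathcal R|\le C\delta^{3/2}$ there. Next,
\begin{equation}\label{deriv}
\partial_xy'=\frac{\tilde w_x(x,y)}{u(y')+\tilde w_y(x',y')},\qquad
\partial_yy'-1=\frac{u(y)-u(y')+\tilde w_y(x,y)-\tilde w_y(x',y')}{u(y')+\tilde w_y(x',y')} .
\end{equation}
So $y'-y=O(\delta)$ in $C^{1,3/4}$, uniformly in $x'$, and the same bound holds for $\mathcal N$ and $\mathcal R$. Interpolation gives $\|\mathcal R\|_{C^{1,1/2}(y\le a)}\le C\delta^{15/14}$. The first bound in \eqref{key} is now proved.

\emph{Step 3: cancellation across a layer.} To simplify the notation, measure heights and labels from $y_j$, and $\psi$ from $\Psi(y_j)$. Changing signs if necessary, assume $\beta=U'(0)>0$. Put
\[
r=\delta^{9/20},\qquad \psi_0(x,y)=\tfrac12\beta y^2+w(x,0),\qquad m=\max_xw(x,0).
\]
For $|y|\le2r$ we have
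\[
|\psi-\psi_0|\le C(r^3+\delta r^{1/2})\le q:=C'\delta^{49/40}.
\]
For $|y|\ge2r$ in $S_j$ we have $\psi\ge\frac32\beta r^2$. Lemma \ref{lem:label} gives $\tau_j\le m$. The vertical path through a maximum point of $w(\cdot,0)$ gives $\tau_j\ge m-q$.

Let $A(p)=\mean{(2(p-w(\cdot,0))_+/\beta)^{1/2}}$ be the mean half-width of $\{\psi_0<p\}$. It satisfies $|A(p)-A(p')|\le C|p-p'|^{1/2}$. We divide the region $|y|\le 2r$ into three parts.
\begin{itemize}
\item Where $\psi_0<m-2q$, we have $\psi<\tau_j$. These points lie in $E_j$.
\item Where $\psi_0>m+2q$, we have $\psi>m$. By Lemma \ref{lem:label}, these points lie in $B_j$ if $y>0$ and in $B_{j-1}$ if $y<0$. If also $|y|\le r$, then \eqref{label} gives $Y=\operatorname{sgn}(y)A(\psi_0)+O(q^{1/2})$.
\item The remaining set $|\psi_0-m|\le2q$ meets each vertical line in a set of length $O(q^{1/2})$.
\end{itemize}
It follows that $Y_j^\pm=\pm A(m)+O(q^{1/2})$. This proves \eqref{keyarea}, and it shows that $\Omega[\psi]=\beta+O(q^{1/2})$ in $E_j$.

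Now let
\[
\omega_0=U''(0)\operatorname{sgn}(y)A(\psi_0)\mathbf 1_{\{\psi_0>m\}},
\]
which is odd in $y$. For $|y|\le r$, the difference $\Omega[\psi]-\beta-\omega_0$ is $O(q^{1/2}+r^2)$ on the first two parts and $O(r)$ on the third. Also $U'(y)=\beta+U''(0)y+O(r^2)$. Therefore, for every $x$,
\begin{equation}\label{cancel}
\Big|\int_{-r}^r\mathcal N(x,y)\,dy\Big|\le C(rq^{1/2}+r^3)\le C\delta^{17/16}.
\end{equation}

\emph{Step 4: the norm in $Z$.} Outside the strips, Steps 1 and 2 give the required bound on $\mathcal R$. In $S_j$ we use \eqref{prim}. By \eqref{outer},
\[
\int_{|y|\ge r}|\mathcal R|\,dy\le C(\delta^2r^{-2}+\delta^{3/2}r^{-1/2})\le C\delta^{11/10}.
\]
The principal value of $\int_{-r}^rV\PP w\,dy$ is $O(\delta r^{1/2})$. With \eqref{cancel}, this shows that the primitive of $\mathcal R$ is $O(\delta^{17/16})$ for $|y|\ge r$. For $|y|<r$ it is $O(\delta|\log|y||)$, by \eqref{strip}. Its $L^4$ norm on that set is at most $C\delta r^{1/4}|\log r|\le C\delta^{17/16}$.
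\end{proof}

\subsection{Proof of local bifurcation}

Let $\Theta=(\eta,f)\in X$ be small, with $|f|\le\delta_0e^{-ky/2}$. Then $w=\mathcal W(\eta,f)$ defines an admissible pair. We put
\[
\mathcal F(\Theta)=(f-\mathcal N,\ \mathcal B).
\]
The zeros of $\mathcal F$ are $U$-waves.

On the interface, the air velocity satisfies
\[
|\nabla\psi|^2=(u(\eta)+w_y)^2+(w_x-\eta'w_y)^2 .
\]
The argument of Lemma \ref{lem:poisson}, applied in the water, gives $|\nabla\psi^\eta|^2=1-2\mathsf T\eta+O(\|\eta\|^2)$ in $C^{2,1/2}$. Combining these facts with Lemmas \ref{lem:poisson} and \ref{lem:key}, we obtain
\begin{equation}\label{frechet}
\|\mathcal F(\Theta)-\mathcal L\Theta\|_{X'}\le C\|\Theta\|_X^{17/16}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (b). Since $f_n=\mathcal N_n$, \eqref{key} shows that $\Theta_n=(\eta_n,f_n)\to0$ in $X$. By Schauder estimates $w_n\in W$, so $w_n=\mathcal W(\Theta_n)$ and $\mathcal F(\Theta_n)=0$. Also $\Theta_n\ne0$. By \eqref{frechet} and continuity in the parameters, $\mathcal L$ is not invertible at $(c_*,\lambda_*)$. Lemma \ref{lem:lin} gives the claim.

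For (a), we restrict all spaces to functions that are even in $x$. Write $D(t)=D(k;c(t),\lambda(t))$. After reversing $t$ if necessary, $D$ has the sign of $t-t_*$ near $t_*$.

\emph{Step 1: a bordered operator.} Let $\hat\eta_1$ be the coefficient of $\cos kx$ in $\eta$. Define $\mathcal A:X\times\R\to X'\times\R$ by
\[
\mathcal A(\Theta,\nu)=\big(\mathcal L\Theta-(0,\nu\cos kx),\ \hat\eta_1\big).
\]
This operator is Fredholm of index $0$. At $t_*$ it is injective in the modes $n\ne1$, by Lemma \ref{lem:lin}. In mode $1$ it is injective exactly when $\varphi_k(0)\ne0$, and this holds because $D(t_*)$ is finite. So $\mathcal A$ is invertible on a small interval $J=[t_-,t_+]$ about $t_*$. A direct computation gives
\[
\mathcal A^{-1}(0,1)=(\Theta_t,D(t)),\qquad \Theta_t=\big(\cos kx,\ -u(0)V\varphi\cos kx\big).
\]
In particular, $D$ is continuous on $J$. Put $M=1+\max_J\|\Theta_t\|_X$.

Let $\mathcal L^\eps$ and $\mathcal A^\eps$ be the operators obtained by replacing $V$ with $V^\varrho$, where $\varrho=\eps^{1/2}$. By \eqref{Vcut}, they differ from $\mathcal L$ and $\mathcal A$ by $O(\eps^{1/8})$.

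\emph{Step 2: a self-map.} Put
\[
K_\eps=\{\Theta\in X:\|\Theta\|_X\le M\eps,\ |f|\le\delta_0e^{-ky/2}\}.
\]
For $0<\eps\le\eps_0$, $t\in J$ and $\Theta\in K_\eps$, define $(\Theta^+,\nu)$ by
\begin{equation}\label{iter}
\mathcal A^\eps(\Theta^+,\nu)=\big(\mathcal L^\eps\Theta-\mathcal F(\Theta),\ \eps\big).
\end{equation}
By \eqref{frechet},
\begin{equation}\label{out}
\|\Theta^+-\eps\Theta_t\|_X+|\nu-\eps D(t)|\le C\eps^{17/16}.
\end{equation}
The first component of \eqref{iter} reads $f^+=\mathcal N+V^\varrho\PP(w^{0,+}-w^0)$, where $w^{0,+}=\mathcal S(f^+,-u(0)\eta^+)$. Since $|V^\varrho|\le C\eps^{-1/2}$, \eqref{key} gives
\[
|f^+|\le C\eps^{1/2}e^{-ky/2}.
\]
This bound is the reason for truncating $V$. Thus $\Theta^+\in K_\eps$ if $\eps_0$ is small. Let $t^+$ be the point of $J$ nearest to $t-\nu/\eps$. For $\eps=0$, put $\Theta^+=0$ and use $D(t)$ in place of $\nu/\eps$.

\emph{Step 3: continuity.} We regard $K_\eps$ as a subset of the Hilbert space $\mathcal H=L^2(\T)\times H^{-1}(\Sigma)$. It is convex. It is compact, because of the weight and because the norm of $X$ is lower semicontinuous under weak limits. Convergence in $K_{\eps_0}$ means that $\eta_n\to\eta$ in $C^3$ and $f_n\to f$ weak-$*$ in $L^\infty$.

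Suppose that $(\eps_n,t_n,\Theta_n)\to(\eps,t,\Theta)$, with $\Theta_n\in K_{\eps_n}$ and $\eps>0$. By compactness and uniqueness in Lemma \ref{lem:poisson}, the functions $w_n$ and $w_n^0$ converge in $C^1_{\rm loc}$, and in $C^3$ near $y=0$. The same is true in the water. By Lemma \ref{lem:label}, $\mathcal N_n\to\mathcal N$ boundedly and almost everywhere. So the right side of \eqref{iter} converges in the sense of distributions. Any limit point of $(\Theta_n^+,\nu_n)$ therefore solves the limiting equation, whose solution is unique. Hence $(\Theta^+,t^+)$ is continuous for $\eps>0$. Continuity at $\eps=0$ follows from \eqref{out}.

For $\eps'<\eps$ we have $(\eps'/\eps)K_\eps\subset K_{\eps'}\subset K_\eps$. So $K_\eps$ is continuous in the Hausdorff metric, and the nearest point projection $\Pi_\eps:\mathcal H\to K_\eps$ is jointly continuous. Composing with $\Pi_\eps$, we obtain a continuous map
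\[
[0,\eps_0]\times K_{\eps_0}\times J\to K_{\eps_0}\times J .
\]

\emph{Step 4: conclusion.} By Theorem \ref{thm:LS}, this map has a compact connected set of fixed points that joins $\eps=0$ to $\eps=\eps_0$. At a fixed point, $\Theta=\Theta^+\in K_\eps$.

If $\eps_0$ is small, \eqref{out} shows that $\nu/\eps$ is positive at $t_+$ and negative at $t_-$. So $t^+=t$ forces $t$ to be interior and $\nu/\eps=0$. For $\eps=0$ this gives $t=t_*$. For $\eps>0$, \eqref{iter} becomes $\mathcal F(\Theta)=0$ and $\hat\eta_1=\eps$. We have found a $U$-wave of minimal period $L$. Let $\mathcal C$ be the image of the connected set under $\Theta\mapsto(\eta,\mathcal W(\Theta))$.

By \eqref{out}, $D(t)=O(\eps^{1/16})$, so $t\to t_*$. The estimates \eqref{asym} follow from \eqref{out} and \eqref{key}. Formula \eqref{area} follows from \eqref{keyarea}, since $\mean{|\sin(kx/2)|}=2/\pi$. In the strips, the interior gradient estimate on disks of radius $h=\eps^{1/3}$ gives
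\[
|\nabla w|\le C\big(h^{-1/2}|w|_1+h\|f\|_\infty\big)\le C\eps^{5/6}.
\]
This locates the zeros of $\psi_y=u+w_y$. The last assertion is Lemma \ref{lem:ray}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Necessity is part (b). For sufficiency, Lemma \ref{lem:lin} shows that $D(nk;c,\lambda)=0$ for only finitely many $n$. Take the largest. The function $D(nk;c,\cdot)$ is strictly increasing on $(0,\infty)$. So part (a) applies along the path $(c,t)$, with $nk$ in place of $k$.
\end{proof}

\section{Rigidity of smooth flows with an active layer}\label{sec:rigid}

The waves of Theorem \ref{thm:main} do not converge to the wind in $C^2$ when the highest layer is active. This cannot be avoided.

\begin{theorem}[Rigidity]\label{thm:rigid}
Consider a steady wave whose air velocity is $C^2$ up to the boundary, with $\psi_x$ bounded. Suppose that $\psi_y\ne0$ on the interface and on the lid, or at all large heights if $\ell=\infty$. Suppose also that $\psi_{yy}\neq0$ wherever $\psi_y=0$. Then $\{\psi_y=0\}$ is a finite union of disjoint periodic graphs. If this union is nonempty and $\omega_y\ne0$ on the highest graph, then the wave is laminar.
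\end{theorem}

We use the following form of \eqref{euler}. Where $\psi_y\ne0$, put $\sigma=\psi_x/\psi_y$. Then, with $\nabla^\perp=(\partial_y,-\partial_x)$,
\begin{equation}\label{slope}
\rho\,\psi_y^2\nabla\sigma=\rho\,(\psi_y\nabla\psi_x-\psi_x\nabla\psi_y)=\nabla^\perp(P+\rho gy).
\end{equation}
In particular, $\psi_y^2\nabla\sigma$ is divergence free in each fluid.

\begin{proof}
The description of $\{\psi_y=0\}$ follows from the implicit function theorem and compactness. Let $y=\gamma(x)$ be the highest graph. The vorticity equation $\psi_y\omega_x=\psi_x\omega_y$ shows that $\psi_x=0$ on it. So $|\psi_x|\le C|y-\gamma(x)|$ nearby.

\emph{Above the layer.} We use the cutoff argument of \cite{BCN}. Let $\vartheta$ vanish for $y\le\gamma+r$ and equal $1$ for $y\ge\gamma+2r$. If $\ell=\infty$, cut it off again between the heights $R$ and $2R$. On a lid, $\sigma=0$. Testing $\operatorname{div}(\psi_y^2\nabla\sigma)=0$ with $\vartheta^2\sigma$ gives
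\[
\int\vartheta^2\psi_y^2|\nabla\sigma|^2\le4\int\psi_x^2|\nabla\vartheta|^2\le C(r+R^{-1}).
\]
So $\sigma$ is constant above the graph. Integrating $\psi_x=\sigma\psi_y$ over a horizontal line above the graph shows that $\sigma=0$.

\emph{Below the layer.} Let $b<\ell$ be the least height, not smaller than $\max\eta$, such that $\zeta=\psi_x$ vanishes for $y\ge b$. Suppose that $b>\max\eta$, and put $s=b-y$. On $s=0$, the quantities $\psi_y$ and $\psi_{yy}$ are independent of $x$, and they are not both zero. Hence $s\le C|\psi_y|$ for $0<s<2h$, if $h$ is small. In that region,
\[
|\Delta\zeta|=|\omega_x|=|\omega_y\zeta/\psi_y|\le C|\zeta|/s .
\]

Let $\phi\in C^2$ have compact support in $s\ge0$, and let $\tau>0$. The operator $e^{-\tau s}\Delta e^{\tau s}$ has the symbol $(i\xi+\tau-|\kappa|)(i\xi+\tau+|\kappa|)$, whose modulus is at least $\tau|\xi|$. The theorem of Plancherel and Hardy's inequality give
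\[
\|e^{-\tau s}\Delta\phi\|_{L^2}\ge\tau\|\partial_s(e^{-\tau s}\phi)\|_{L^2}\ge\tfrac\tau2\|e^{-\tau s}\phi/s\|_{L^2}.
\]
Take $\phi=\vartheta(s)\zeta$, where $\vartheta=1$ for $s\le h$ and $\vartheta=0$ for $s\ge2h$. Then
\[
(\tfrac\tau2-C)\,\|e^{-\tau s}\phi/s\|_{L^2}\le C'e^{-\tau h}.
\]
Letting $\tau\to\infty$, we find that $\zeta=0$ for $s<h$. This contradicts the choice of $b$.

Thus $\psi$ is constant on the line $y=\max\eta$, and it has the same value there as on the interface. Since $\psi_y\ne0$ on the interface, the set where $\eta=\max\eta$ is open as well as closed. So $\eta$ is constant, the air flow is parallel, and the irrotational flow of the water is uniform.
\end{proof}

\section{Local bifurcation from an arbitrary wind}\label{sec:all}

We now drop the requirement on the circulation. The laminar flow is a \emph{$C^s$ limit} if there are non-laminar $L$-periodic steady waves, with the same densities and lid, that have the following properties. Their mean depths tend to $d$, and $\eta_n\to0$ in $C^1$. The difference between their velocity and $(u,0)$ in the air, and $(-\lambda,0)$ in the water, tends to zero in the $C^s$ norm of each fluid region.

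\begin{theorem}[Classification]\label{thm:all}
Let $U$ be a wind, $0<\ell\le\infty$ and $\lambda>0$.
\begin{enumerate}
\item[\rm(i)] Suppose that $U$ does not take the value $c$. Then the laminar flow is a $C^1$ limit if and only if $D(nk;c,\lambda)=0$ for some $n\geq1$. In that case it is a $C^2$ limit.
\item[\rm(ii)] If $U$ takes the value $c$, then the laminar flow is a $C^{1,\alpha}$ limit for every $\alpha<1$.
\item[\rm(iii)] If $c$ is regular, $N\ge1$ and no layer is active, then it is a $C^2$ limit.
\item[\rm(iv)] If $c$ is regular, $N\ge1$ and the highest layer is active, then it is not a $C^2$ limit.
\end{enumerate}
In \emph{(ii)} and \emph{(iii)} the period $L$ is arbitrary, and the waves have minimal period $L$.
\end{theorem}

\subsection{Winds with affine layers}

\begin{lemma}[Regularity]\label{lem:reg}
If $U$ is affine near each critical height, then the velocities of the waves in Theorem \ref{thm:main}\emph{(a)} converge to the laminar flow in $C^2$ as $\eps\to0$.
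\end{lemma}

\begin{proof}
By \eqref{asym} and $W^{2,p}$ estimates, $w=O(\eps^{1/2})$ in $C^{1,3/4}(\Sigma)$. For small $\eps$, $f$ vanishes in a fixed neighborhood of each critical height, because there the labels also lie where $U'$ is constant. Elsewhere $|\psi_y|$ is bounded below, and \eqref{deriv} gives $f=O(\eps^{1/2})$ in $C^{1,3/4}$. Schauder estimates give $w=O(\eps^{1/2})$ in $C^{3,1/2}(\Sigma)$. They apply in the water as well.
\end{proof}

\begin{lemma}[Tuning]\label{lem:tune}
Let $c$ be regular, $N\geq1$ and $\lambda>0$, and let $U$ be affine near each critical height. There are $(\tilde U,\tilde\lambda,\tilde d)$ arbitrarily close to $(U,\lambda,d)$ in $C^2\times\R^2$ with the following properties. The wind $\tilde U$ has the same critical heights and is affine near them. The corresponding dispersion function satisfies $\tilde D(k)=0$, and $\tilde D(nk)\ne0$ for all $n\ge2$.
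\end{lemma}

\begin{proof}
Here $V$ is bounded. Let $\varphi^-$ solve $\varphi''=(k^2+V)\varphi$ with
\[
\varphi^-(0)=1,\qquad \rho_au(0)^2(\varphi^-)'(0)=\rho_w\lambda^2k\coth(kd)-G+\rho_au(0)u'(0).
\]
The value $\varphi^-(y_N)$ vanishes for at most one $\lambda>0$, so we may assume that it is nonzero. Also $\varphi_k(y_N)\neq0$, by Lemma \ref{lem:ray}. Put
\[
\mu=\big(\varphi_k'/\varphi_k-(\varphi^-)'/\varphi^-\big)(y_N).
\]
If we add to $V$ a Dirac mass $\mu$ at $y_N$, then $\varphi_k$ continues below $y_N$ as a multiple of $\varphi^-$. So the dispersion relation holds for this singular potential.

We approximate the mass by a $C^2$-small change of the wind. Choose $b\in C_c^\infty(1,2)$ with $\int b=1$. For large $\Lambda$, and with $s=y-y_N$ and $\beta=U'(y_N)$, set
\[
h(s)=\Lambda^{-1}b(-\Lambda^{-1}\log|s|),\qquad p(s)=\tfrac14\beta\mu\,s|s|\,h(s),\qquad \tilde U=U+p .
\]
The function $p$ is supported in $e^{-2\Lambda}<|s|<e^{-\Lambda}$. On that set $U$ is affine and
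\[
p''=\tfrac14\beta\mu\operatorname{sgn}(s)\big(2h+O(\Lambda^{-2})\big).
\]
Thus $\|p\|_{C^2}=O(\Lambda^{-1})$. Since $\int_\R h/|s|\,ds=2$, the added potential $p''/(\beta s+p)$ is bounded in $L^1$ and has integral $\mu+o(1)$. Its support shrinks to $y_N$. By the Volterra form of the equation, $\tilde\varphi_k$ converges in $C^1$ near $y=0$ to a nonzero multiple of $\varphi^-$. So $\tilde D(k)\to0$, and a small change of $\lambda$ makes $\tilde D(k)=0$.

Finally, vary $(\lambda,d)$ while keeping $\lambda^2\coth(kd)$ fixed. This preserves $\tilde D(k)=0$. For $n\ge2$, the quantity $\lambda^2\coth(nkd)$ is then a positive multiple of $\tanh(kd)/\tanh(nkd)$, which is strictly increasing in $d$. So $\tilde D(nk)$ vanishes for at most one depth. We avoid these countably many depths.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (iv) follows from Theorem \ref{thm:rigid}, whose hypotheses hold in a $C^2$ neighborhood of the laminar flow.

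For (ii), an arbitrarily small smooth change of $U$ on a compact set makes $u$ take both signs. By Sard's theorem, a second such change makes $c$ regular, with $N\geq1$. Now let $l_j$ be the tangent line to $U$ at $y_j$, and replace $U$ by
\[
U-\sum_j\chi\big((y-y_j)/h\big)\,(U-l_j).
\]
For small $h$, this wind has the same critical heights and is affine near them. The change is $O(h^{1-\alpha})$ in $C^{1,\alpha}$. In case (iii) only this last step is needed, and the change is $O(h)$ in $C^2$. In both cases we then apply Lemma \ref{lem:tune}, Theorem \ref{thm:main}(a) along the path $(c,t)$, and Lemma \ref{lem:reg}. A diagonal sequence gives the result.

Sufficiency in (i) follows from the proof of Corollary \ref{cor:iff} and Lemma \ref{lem:reg}.

For necessity, consider a wave that is $C^1$ close to the laminar flow, and let $\psi$ denote the stream function in both fluids. Then $\psi_y$ does not vanish. The function $\sigma=\psi_x/\psi_y$ is zero on the rigid boundaries, and it equals $-\eta'$ on both sides of the interface. Since $P$ is continuous, \eqref{slope} gives
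\begin{equation}\label{steklov}
\int\rho\,\psi_y^2\,\nabla\sigma\cdot\nabla\theta=G\int_\T(\sigma\theta)(x,\eta(x))\,dx
\end{equation}
for all $\theta\in H^1$ with bounded support that vanish on the rigid boundaries. Take $\theta=\vartheta^2\sigma$, where $\vartheta$ cuts off at large heights. As $\psi_x$ is bounded, we get
\[
\int\rho\,\psi_y^2|\nabla\sigma|^2\le G\|\eta'\|_{L^2}^2 .
\]
In particular, $\eta'\not\equiv0$ for a non-laminar wave.

Along a sequence converging to the laminar flow, divide $\sigma$ by $\|\eta'\|_{L^2}$. Transfer it to the laminar domain by diffeomorphisms that tend to the identity in $C^1$. A subsequence converges weakly in $H^1_{\rm loc}$, and its traces on $y=0$ converge in $L^2$. The limit has finite energy and satisfies \eqref{steklov} for the laminar flow. Its trace has norm one and mean zero.

So the limit has a Fourier mode $\xi(y)e^{\pm inkx}$ with $n\ge1$ and $\xi(0)\ne0$. In the water, $\xi$ is a multiple of $\sinh(nk(y+d))$. In the air, $u\xi$ solves Rayleigh's equation, is square integrable, and vanishes on the lid if there is one. Hence $u\xi$ is a multiple of $\varphi_{nk}$. The transmission condition
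\[
\rho_w\lambda^2\xi'(0^-)-\rho_au(0)^2\xi'(0^+)=G\xi(0)
\]
is then the equation $D(nk;c,\lambda)=0$.
\end{proof}

\appendix
\section{The continuation theorem}

We used the following form of the Leray--Schauder continuation principle \cite{LS,Browder}.

\begin{theorem}\label{thm:LS}
Let $K$ be a nonempty compact convex subset of a Banach space, and let $\mathcal T:[0,\eps_0]\times K\to K$ be continuous. Then $\{(\eps,z):\mathcal T(\eps,z)=z\}$ contains a compact connected set that meets both $\{0\}\times K$ and $\{\eps_0\}\times K$.
\end{theorem}

\end{document}
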